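\documentclass[a4paper,11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\word}[1]{\texttt{#1}}
\newcommand{\Cset}{\mathcal C}
\newcommand{\Oset}{\mathcal O}
\newcommand{\Tset}{\mathcal T}
\newcommand{\outdeg}{\operatorname{outdeg}}

\title{A Simpler Proof of the $3(n-\sigma)/2$ Bound on\\
Distinct Squares in Circular Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A nonempty word of the form $xx$ is called a square.
Charalampopoulos et al.\ (CPM 2026) conjectured that the rotations of a
word of length $n$ together contain at most $3n/2$ distinct squares.
Hamai recently confirmed this with the bound
$\lfloor3(n-\sigma)/2\rfloor$, where $\sigma$ is the number of distinct
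letters, using a weighted count of circuits in Rauzy graphs.
We give a simpler, self-contained proof of the same bound.
Its main step is an explicit injection from squares to circuits whose
image satisfies a parity condition.
With this map, we need neither to count the squares of each root nor to
weight the circuits.
\end{abstract}

\section{Introduction}

A nonempty word of the form $xx$ is called a \emph{square}.
The problem of counting the distinct squares in a word of length $n$ goes
back to Fraenkel and Simpson~\cite{fs}, who proved a bound of $2n$ and
conjectured a bound of $n$.
After several intermediate results~\cite{ilie,dft,thierry}, Brlek and
Li~\cite{bl} obtained the bound $n-\sigma$ for words with $\sigma$
distinct letters, by comparing squares with short circuits in Rauzy
graphs~\cite{rauzy}.
Li, Pachocki, and Radoszewski~\cite{lpr} extended the method to higher
powers, and Tomita, Guo, and I~\cite{tgi} recast it in terms of Lyndon
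words.

\paragraph*{Circular words.}
Let $S([w])$ be the number of distinct squares that occur in some rotation
of a word $w$ of length $n$.
The first upper bound, $3.14n$, is due to Amit and
Gawrychowski~\cite{ag}.
Charalampopoulos et al.~\cite{circular} lowered it to $\lceil9n/5\rceil$,
constructed an infinite family with $3n/2-O(\sqrt n)$ squares, and
conjectured that $3n/2$ is an upper bound.
Li and Song~\cite{ls} then gave the bound $5n/3$, and Hamai~\cite{hamai}
proved the conjecture.

\paragraph*{Our result.}
We give a simpler proof of Hamai's theorem, including its dependence on
the alphabet.

\begin{theorem}[Hamai~\cite{hamai}]\label{thm:main}
Every word $w$ of length $n\ge1$ with $\sigma$ distinct letters satisfies
\[
 S([w])\le\left\lfloor\frac{3(n-\sigma)}{2}\right\rfloor .
\]
\end{theorem}

The proof in~\cite{hamai}, the only earlier one we know, has several
counting stages.
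It enumerates the long squares separately.
For each remaining root, it computes the exact number of squares, shows
that the circuits occupy an interval of orders, and proves two lower bounds
on the length of this interval.
It then halves the weights of selected circuits and checks that every root
keeps enough weight.
We replace all of these stages by one explicit map
(Lemma~\ref{lem:injection}) and a parity argument.
We also do without the cycle space and the stabilisation of factor
complexity.

\paragraph*{Proof overview.}
For each root $z$, we choose the rotation $y$ for which the longest prefix
of $yyy\cdots$ occurring in $www\cdots$ is shortest.
We cut every square with root $z$ at its first occurrence of $y$.
The length of the remaining suffix identifies the square, and it specifies
an order $\ell$ at which the Rauzy graph contains the circuit of $z$.
Moreover, $\lfloor\ell/|z|\rfloor$ is odd.
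Hence, if the circuit is still present at order $\ell+|z|$, it receives no
square there.
For primitive $w$, this observation and a count at each order give the
factor $3/2$.
For nonprimitive $w$, a cruder count is enough.

The other ingredients come from earlier work, and we prove them in full.
Lemma~\ref{lem:rank} is the circuit bound of Brlek and Li~\cite{bl}, and
our proof deletes the arcs called anchors in~\cite{tgi}.
The use of the periodic word and the inequalities at each order
follow~\cite{hamai}.
In particular, Lemma~\ref{lem:terminal} is the contrapositive of Hamai's
persistence lemma, and the alternation argument behind it is Hamai's.
A related comparison of even and odd powers is used in~\cite{bl-log,ls}.

\section{Preliminaries}

\subsection{Words and periods}

Words are taken over a totally ordered alphabet, and positions start
at~$1$.
A \emph{rotation} of a word $x$ is a word $ts$ with $x=st$.
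The \emph{circular word} $[x]$ is the set of these rotations, and a square
\emph{in} $[x]$ is a square factor of one of them.
A nonempty word is \emph{primitive} unless it equals $u^k$ for some word
$u$ and some $k\ge2$.

For nonempty $x$, put $x^\omega=xxx\cdots$.
An infinite word $X$ has \emph{period} $h\ge1$ if $X[i+h]=X[i]$ for all
$i$.
We use two elementary facts.
First, a period of a suffix of $x^\omega$ is a period of $x^\omega$,
because that suffix has $x^\omega$ as a suffix.
Second, the least period $h$ of $x^\omega$ divides $|x|$, because otherwise
$|x|\bmod h$ would be a smaller period.
Thus $x$ is primitive exactly when $h=|x|$, and then its $|x|$ rotations
are distinct and primitive.

A \emph{Lyndon word} is the lexicographically least rotation of a primitive
word.
A Lyndon word $z$ has no \emph{border}, that is, no nonempty proper prefix
that is also a suffix.
Indeed, suppose that $z=us=tu$ with $u,s,t$ nonempty.
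Comparing $z$ with its rotations $ut$ and $su$ gives both $s<t$ and $t<s$.
Every square can be written as $a^{2r}$ with $a$ primitive and $r\ge1$, and
the least rotation of $a$ is its \emph{Lyndon root}.

Throughout, $w$, $n$, and $\sigma$ are as in Theorem~\ref{thm:main},
$W=w^\omega$, and $m$ is the least period of $W$.
So $m=n$ if $w$ is primitive, and $m\le n/2$ otherwise.
Each square in $[w]$ is a factor of $W$ of length at most $n$.

\subsection{Rauzy graphs}

For $\ell\ge1$, the \emph{Rauzy graph} $\Gamma(\ell)$ of \emph{order}
$\ell$ has the length-$\ell$ factors of $W$ as vertices and the
length-$(\ell+1)$ factors as arcs.
Each arc leads from its length-$\ell$ prefix to its length-$\ell$ suffix.
The successive length-$(\ell+1)$ factors of $W$ form an infinite walk, the
\emph{walk of $W$}, which visits every vertex.
Hence every vertex has an outgoing arc, and $\Gamma(\ell)$ is connected as
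an undirected multigraph.
A vertex with at least two outgoing arcs is \emph{branching}.

Let $P_\ell$ be the number of length-$\ell$ factors of $W$, and put
\begin{equation}\label{eq:d}
 d_\ell=P_{\ell+1}-P_\ell=\sum_{v}(\outdeg(v)-1)\ge0,
\end{equation}
where $v$ runs over the vertices of $\Gamma(\ell)$.
We have $P_1=\sigma$, and $P_\ell\le m$ since $W$ has period $m$.
Therefore
\begin{equation}\label{eq:sum}
 \sum_{\ell\ge1}d_\ell\le m-\sigma .
\end{equation}

\section{Counting squares by circuits}

\subsection{The circuit assigned to a square}

\begin{definition}[Counted pairs]
Let $\Cset$ be the set of pairs $(z,\ell)$ such that $z$ is a Lyndon word,
$|z|\le\min\{\ell,n/2\}$, and every length-$(\ell+1)$ factor of $z^\omega$
occurs in $W$.
A pair $(z,\ell)\in\Cset$ is \emph{odd} if $\lfloor\ell/|z|\rfloor$ is odd.
We call $\ell$ the \emph{order} of the pair and write $b_\ell$ for the
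number of pairs of order $\ell$ in $\Cset$.
\end{definition}

For $(z,\ell)\in\Cset$, the successive length-$(\ell+1)$ factors of
$z^\omega$ trace a closed walk $C_z(\ell)$ of length $|z|$ in
$\Gamma(\ell)$, the \emph{circuit} of the pair.
Its $|z|$ vertices are distinct, since they begin with the distinct
rotations of $z$.

\begin{lemma}[From squares to odd pairs]\label{lem:injection}
There is an injection from the squares in $[w]$ to the odd pairs of order
less than $n$.
\end{lemma}

\begin{proof}
Fix a Lyndon word $z$ and put $p=|z|$.
For each rotation $y$ of $z$, let $\lambda(y)\le\infty$ be the supremum of
the lengths of the prefixes of $y^\omega$ that occur in $W$.
Fix a rotation $y$ with $\lambda(y)$ least.
Every factor of $z^\omega$ is a prefix of $x^\omega$ for some rotation $x$
of $z$, and $\lambda(x)\ge\lambda(y)$.
So if a prefix of $y^\omega$ occurs in $W$, then all factors of $z^\omega$
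of the same length occur in $W$.

Let $a^{2r}$ be a square in $[w]$, where $a$ is a rotation of $z$.
Let $j\in\{0,\ldots,p-1\}$ be such that moving the first $j$ letters of $a$
to its end gives $y$.
Deleting the first $j$ letters of $a^{2r}$ leaves a prefix of $y^\omega$
that occurs in $W$ and has length $\ell+1$, where
\[
 \ell=2rp-j-1,\qquad\text{so that}\qquad (2r-1)p\le\ell<2rp\le n .
\]
By the choice of $y$, the pair $(z,\ell)$ belongs to $\Cset$, and it is odd
because $\lfloor\ell/p\rfloor=2r-1$.
We map $a^{2r}$ to this pair.
The pair determines $y$, $r$, and $j$, and hence the square.
\end{proof}

\paragraph*{Example.}
Take $w=\word{aabaabab}$ and $z=\word{aab}$.
Then $\lambda(\word{aab})=7$, $\lambda(\word{baa})=8$, and
$\lambda(\word{aba})=9$, so $y=\word{aab}$.
The squares $\word{abaaba}$, $\word{baabaa}$, and $\word{aabaab}$ are cut
to $\word{aaba}$, $\word{aabaa}$, and $\word{aabaab}$, and are mapped to
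$(z,3)$, $(z,4)$, and $(z,5)$.
The pair $(z,6)$ also belongs to $\Cset$, but it is not odd.

\subsection{The circuits of one order}

\begin{lemma}[Number of circuits]\label{lem:rank}
For every $\ell\ge1$, we have $b_\ell\le d_\ell+1$.
\end{lemma}

\begin{proof}
For $(z,\ell)\in\Cset$, let $e_z$ be the arc of $C_z(\ell)$ that begins
with $z$.
If $(z',\ell)\in\Cset$ is another pair and $|z'|\le|z|$, then $e_z$ does
not lie on $C_{z'}(\ell)$.
Otherwise $z$ would be a factor of $(z')^\omega$.
For $|z'|=|z|$ this makes $z$ a rotation of $z'$, so that $z=z'$, and for
$|z'|<|z|$ it gives $z$ a border.

Delete the arcs $e_z$ from $\Gamma(\ell)$ one at a time, in order of
nonincreasing $|z|$.
Just before $e_z$ is deleted, the circuit $C_z(\ell)$ is still intact, so
the deletion leaves the undirected graph connected.
We end with a connected graph that has $P_\ell$ vertices and
$P_{\ell+1}-b_\ell$ arcs.
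Hence $P_{\ell+1}-b_\ell\ge P_\ell-1$.
\end{proof}

\begin{lemma}[Leaving a short circuit]\label{lem:exit}
If $(z,\ell)\in\Cset$ and $|z|<m$, then $C_z(\ell)$ has a branching vertex.
In particular, $d_\ell\ge1$.
\end{lemma}

\begin{proof}
Otherwise the walk of $W$, having reached $C_z(\ell)$, would follow it
forever.
Then a suffix of $W$, and so $W$ itself, would have period $|z|<m$.
\end{proof}

\section{Proof of the main theorem}

\subsection{Nonprimitive words}

Suppose that $m\le n/2$.
By Lemma~\ref{lem:rank}, we always have $b_\ell\le2d_\ell+1$.
If $\ell<m$, then Lemma~\ref{lem:exit} shows that $b_\ell=0$ or
$d_\ell\ge1$, so in fact $b_\ell\le2d_\ell$.
Lemma~\ref{lem:injection} and~\eqref{eq:sum} now give
\begin{equation}\label{eq:nonprimitive}
 S([w])\le\sum_{\ell=1}^{n-1}b_\ell\le2(m-\sigma)+(n-m)
 \le\frac{3n}{2}-2\sigma\le\frac32(n-\sigma).
\end{equation}

\subsection{Primitive words}

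Call a pair $(z,\ell)\in\Cset$ \emph{terminal} if
$(z,\ell+|z|)\notin\Cset$.
Let $t_\ell\le b_\ell$ be the number of terminal pairs of order $\ell$.

\begin{lemma}[Orders with $d_\ell=1$]\label{lem:terminal}
If $w$ is primitive and $d_\ell=1$, then $t_\ell\le1$.
\end{lemma}

\begin{proof}
By~\eqref{eq:d}, the graph $\Gamma(\ell)$ has a single branching vertex
$v$, with two outgoing arcs.
Suppose that $(z_1,\ell)$ and $(z_2,\ell)$ are distinct terminal pairs, and
put $p_i=|z_i|\le n/2<m$.
Both circuits pass through $v$ by Lemma~\ref{lem:exit}.
So $v$ begins with a rotation of $z_1$ and with a rotation of $z_2$.
This forces $p_1\ne p_2$, and hence $p_1+p_2<n$.

Once a walk leaves $v$, it has no choice until it returns to $v$.
The two circuits have different lengths, so they leave $v$ by different
arcs.
From its first visit to $v$, the walk of $W$ therefore consists of complete
laps of these two circuits.

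Two consecutive laps of $C_{z_i}(\ell)$ would spell a common factor of $W$
and $z_i^\omega$ of length $\ell+2p_i$.
This factor contains every length-$(\ell+p_i+1)$ factor of $z_i^\omega$,
one at each of its first $p_i$ positions.
That is impossible, since $(z_i,\ell)$ is terminal.
So the laps alternate.
Then a suffix of $W$, and hence $W$, has period $p_1+p_2<n=m$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As $S([w])$ is an integer, it suffices to prove $2S([w])\le3(n-\sigma)$.
By~\eqref{eq:nonprimitive}, we may assume that $w$ is primitive.
Then every order satisfies
\begin{equation}\label{eq:order}
 b_\ell+t_\ell\le3d_\ell .
\end{equation}
Indeed, if $d_\ell=0$, then $b_\ell=0$ by Lemma~\ref{lem:exit}, since all
pairs have $|z|\le n/2<m$.
If $d_\ell=1$, then $b_\ell\le2$ and $t_\ell\le1$ by
Lemmas~\ref{lem:rank} and~\ref{lem:terminal}.
If $d_\ell\ge2$, then $b_\ell+t_\ell\le2(d_\ell+1)\le3d_\ell$ by
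Lemma~\ref{lem:rank}.

Let $\Oset$ and $\Tset$ be the sets of odd pairs and of terminal pairs.
The shift $(z,\ell)\mapsto(z,\ell+|z|)$ increases $\lfloor\ell/|z|\rfloor$
by one, so it maps $\Oset\setminus\Tset$ injectively into
$\Cset\setminus\Oset$.
Thus $|\Oset|\le|\Cset\setminus\Oset|+|\Tset|$.
Adding $|\Oset|$ to both sides and using Lemma~\ref{lem:injection},
\eqref{eq:order}, and~\eqref{eq:sum}, we obtain
\[
 2S([w])\le2|\Oset|\le|\Cset|+|\Tset|
 =\sum_{\ell\ge1}(b_\ell+t_\ell)
 \le3\sum_{\ell\ge1}d_\ell\le3(n-\sigma).\qedhere
\]
\end{proof}

\section{Concluding remarks}

We derived Hamai's bound from an explicit map of squares to circuits.
The same map gives a short proof for linear words.
With the finite word $w$ in place of $W$, the proofs of
Lemmas~\ref{lem:injection} and~\ref{lem:rank} remain valid for the orders
$1\le\ell<n$.
So $w$ has at most $\sum_{\ell=1}^{n-1}(P_{\ell+1}-P_\ell+1)=n-\sigma$
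distinct squares, which is the theorem of Brlek and Li~\cite{bl}.

The construction in~\cite{circular} shows that the coefficient $3/2$ in
Theorem~\ref{thm:main} cannot be lowered.
Hamai~\cite{hamai} asks whether the bound can be improved to
$3n/2-\Omega(\sqrt n)$, and our argument leaves this question open.

\section*{Use of generative AI}
This note, including its proofs, was written by Claude (Anthropic).

\end{document}
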